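\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\B}{\mathfrak{B}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\title{Minimal presentations of the ideals of the Brauer monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the smallest number of defining relations for every proper ideal
of the Brauer monoid $\B_n$. The minimum is taken over all systems of
generators, and is attained on a smallest one, consisting of idempotents. For
the singular part of $\B_n$, $n\geq 6$, it equals
$3\binom n4+6\binom n3+2$. We also show that for $n\geq5$ the largest family of
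relations in the presentation of Maltcev and Mazorchuk can be omitted.
\end{abstract}

\section{Introduction}\label{sec:intro}

The ideals of the Brauer monoid $\B_n$ form a chain, the ideal $I_r$
consisting of all diagrams with at most $r$ lines joining the two sides. The
largest proper ideal is the singular part $I_{n-2}=\B_n\setminus\Sym_n$.
Maltcev and Mazorchuk \cite{MM} presented it by $\binom n2$ idempotent
generators and, discarding repetitions,
$39\binom n4+12\binom n3+\binom n2$ relations. A presentation of the same kind
for the partition monoid is given in \cite{Ea}. East and Gray \cite{EG} proved
that every proper ideal of $\B_n$ is generated by idempotents, and found the
smallest number of generators.

Less is known about the number of relations. Rectangular bands, which include
$I_0$ and $I_1$, are treated in \cite{ACOR}. Aird, Mitchell and Whyte
\cite{AMW} found how many relations must be added to those of $\Sym_n$ to
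define the three classical transformation monoids. Ru\v{s}kuc and Yayi
\cite{RY} found which ranks must occur among the defining relations for the
ideals of those monoids.

The aim of this paper is to solve the problem for all proper ideals of $\B_n$.
Let $r=n-2k$, $k\geq1$, and put
\begin{equation}\label{eq:rho}
\rho=\frac{n!}{2^k\,k!\,r!},\qquad \delta=(2r+1)(2r+3)\cdots(2r+2k-1).
\end{equation}
Theorem~\ref{th:main} says that the smallest number of defining relations for
$I_r$ is $\frac12\rho(\rho+\delta-2)+1$ if $r\leq3$, and
$\frac12\rho(\rho+\delta-2)+2$ if $r\geq4$. Thus the theorem of \cite{MM},
which we use in the proof, is extended from one ideal to all proper ideals and
made optimal in the number of relations. We do not attempt to minimize the
lengths of the relations.

The constant term depends on the maximal subgroup $\Sym_r$. The presentations of
$\Sym_r$ with three generators and seven relations from \cite{GKKL} would leave
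an error of up to three. In Section~\ref{sec:groups} we therefore prove the
sharper auxiliary statement that we need. Section~\ref{sec:main} contains the
main theorem and its proof, and in Section~\ref{sec:application} we return to
the singular part.

\section{Preliminaries about $\B_n$ and its ideals}\label{sec:prelim}

Put $\bn=\{1,\dots,n\}$. An \emph{$(m,n)$-diagram} is a partition of
$\mathbf m\cup\bn'$ into two-element blocks. As in \cite{MM}, a block is a
\emph{left bracket} if it lies in $\mathbf m$, a \emph{right bracket} if it lies
in $\bn'$, and a \emph{line} otherwise. We omit the primes when writing right
brackets. The \emph{rank} of a diagram is its number of lines. Diagrams are
multiplied by concatenation, closed loops being discarded, and $*$ denotes the
reflection interchanging the two sides. A product retains the left brackets of
its first factor and the right brackets of its last factor.

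The $(n,n)$-diagrams form $\B_n$, and those of rank $n$ form $\Sym_n$. Elements
of equal rank lie in the same double coset $\Sym_n\pi\Sym_n$. The \emph{atom}
$\sigma_{ij}=\sigma_{ji}$ has the left and right bracket $\{i,j\}$ and the lines
$\{l,l'\}$, $l\neq i,j$.

\begin{theorem}[\cite{MM}]\label{th:MM}
Via $\tau_{ij}\mapsto\sigma_{ij}$, the semigroup $\B_n\setminus\Sym_n$ is
defined by the generators $\tau_{ij}=\tau_{ji}$ and the following relations,
where $i,j,u,v$ are distinct:
\begin{gather}
\begin{aligned}
\tau_{ij}^2&=\tau_{ij}, &
\tau_{ij}\tau_{ju}\tau_{uv}&=\tau_{ij}\tau_{iv}\tau_{uv},\\
\tau_{ij}\tau_{ju}\tau_{ij}&=\tau_{ij}, &
\tau_{ij}\tau_{iu}\tau_{ju}&=\tau_{ij}\tau_{ju};
\end{aligned}\label{MM1}\\
\tau_{ij}\tau_{uv}\tau_{iu}=\tau_{ij}\tau_{jv}\tau_{iu};\label{MM2}\\
\tau_{ij}\tau_{uv}=\tau_{uv}\tau_{ij}.\label{MM3}
\end{gather}
\end{theorem}

Fix $r=n-2k\geq0$ with $k\geq1$. Let $\M$ be the set of all matchings with $k$
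edges on $\bn$, so that $|\M|=\rho$. For $a\in\M$ a point is \emph{$a$-free} if
it lies on no edge of $a$. Let $\lambda_a$ be the $(n,r)$-diagram with left
brackets $a$ whose lines join the $a$-free points to $1',\dots,r'$ in increasing
order. For $a,b\in\M$ and $x\in\B_r$ put
\[
[a,x,b]=\lambda_ax\lambda_b^*,\qquad \sigma_a=[a,1,a],\qquad
p_{ab}=\lambda_a^*\lambda_b\in\B_r .
\]
Then $p_{aa}=1$, $p_{ba}=p_{ab}^*$, and
$[a,x,b][c,y,d]=[a,xp_{bc}y,d]$. If $a$ consists of left brackets and $b$ of
right brackets of $\pi\in I_r$, then $\pi=[a,x,b]$ for a unique $x\in\B_r$, and
$x$ has the same rank as $\pi$.

We call a pair $(a,b)$ \emph{connected} if $p_{ab}\in\Sym_r$, and \emph{broken}
otherwise. In the first case $p_{ba}=p_{ab}^{-1}$. The multigraph formed by the
edges of $a$ and $b$ consists of alternating cycles and $r$ alternating paths,
possibly of length zero. The paths of even length give the lines of $p_{ab}$.
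A path which begins and ends with edges of $a$ has $b$-free ends, and these
form a right bracket of $\sigma_a\sigma_b$. Dually, the other paths of odd
length give left brackets. The two kinds of odd paths are equally numerous.

The pair $(a,b)$ is \emph{adjacent} if $a\cup b$ is a matching with $k+1$ edges,
that is, $a=f\cup\{e\}$ and $b=f\cup\{e'\}$ with $e\cap e'=\varnothing$. Such a
pair is broken, and $\sigma_a\sigma_b=\sigma_b\sigma_a$. A \emph{bridge} for it
is a matching $c=f\cup\{e''\}$, where $e''$ meets both $e$ and $e'$. A bridge
is connected with both $a$ and $b$.

\begin{lemma}\label{lm:count}
\begin{enumerate}[(i)]
\item Each $a\in\M$ is connected with exactly $\delta$ elements of $\M$,
including $a$ itself.
\item Each element of rank $r$ is a product of the $\sigma_a$, $a\in\M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is a count of idempotents, compare \cite{DEE}. Delete one edge $e$ of
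$a$, together with its points, and splice the cycle or path containing it. A
matching $b$ connected with $a$ becomes a matching $b_0$ with $k-1$ edges,
connected with $a\setminus\{e\}$. Conversely, $b$ is recovered from $b_0$ by
adding the edge $e$, or by inserting $e$ in one of two directions into an edge
of $b_0$, or by joining a point of $e$ to a $b_0$-free point. This gives
$1+2(k-1)+2r$ possibilities, and the claim follows by induction on $k$.

(ii) By \cite[Theorem~8.4]{EG}, $I_r$ is generated by idempotents. An idempotent
$[a,x,b]$ of rank $r$ satisfies $xp_{ba}x=x$, so it equals
$[a,p_{ab},b]=\sigma_a\sigma_b$.
\end{proof}

\section{Presentations of the maximal subgroup}\label{sec:groups}

Put $\eta_r=0$ for $r\leq3$ and $\eta_r=1$ for $r\geq4$.

\begin{proposition}\label{pr:groups}
In every finite group presentation of $\Sym_r$ the number of relations exceeds
the number of generators by at least $\eta_r$. Equality holds for a presentation
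with at most three generators, and with no generators if $r\leq1$.
\end{proposition}

The notation of this section is independent of the rest of the paper.
Permutations act on the right, $x^g=g^{-1}xg$, and $G'$ is the commutator
subgroup of $G$. We use the following classical facts, see \cite{Sch} for the
first and \cite[Chapter~6]{CM} for the others.
\begin{enumerate}[(F1)]
\item For $r\geq4$ the Schur multiplier of $\Sym_r$ has order $2$. If $Z\neq1$
is central in a group $E$, $Z\leq E'$ and $E/Z\cong\Sym_r$, then all preimages of
a product of two disjoint transpositions have order $4$.
\item The group $\langle z_1,\dots,z_m\mid z_i^3=(z_iz_j)^2=1\rangle$, where
$i\neq j$, is the alternating group of degree $m+2$.
\item $\langle s_1,\dots,s_m\mid s_i^2=(s_is_j)^3=(s_is_js_is_l)^2=1\rangle
\cong\Sym_{m+1}$, where $i,j,l$ are distinct.
\item $\langle a,s\mid a^r=(as)^{r-1},\ s^2=1,\
[s,s^{a^i}]=1\ (2\leq i\leq r/2)\rangle\cong\Sym_r$.
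\end{enumerate}
The strategy comes from \cite[Section~3]{GKKL}: treat the degree $p+2$ by
combining (F2) with the affine group of $\F_p$, and reach other degrees by
gluing. The use of one generator $y$ for two commuting elements is also taken
from there, and the first relation in \eqref{eq:Khat} goes back to Neumann
\cite{Ne}.

Let $p\geq5$ be a prime with $p\equiv2\pmod3$, let $\xi$ be a primitive root
modulo $p$, and let $f$ be a positive odd multiple of $(p-1)/2$ not divisible
by $3$. Put
\[
K=\langle a,y\mid a^p=1,\ a^{y^3}=a^{\xi},\ (y^fa)^4=1\rangle,\qquad
\kappa=y^{3(p-1)}.
\]
Then $\kappa$ is central, and $K/K'$ is cyclic of order $4f$, generated by $y$.
On the set $X=\F_p\cup\{\infty,\infty'\}$ consider the permutations
$\alpha:i\mapsto i+1$, $\beta:i\mapsto\xi i$ and $\zeta=(0,\infty,\infty')$. Let
$L=\langle\alpha,\beta\rangle$, and let $P\leq\mathrm{Sym}(X)\times L$ consist
of all pairs of permutations of equal sign.

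\begin{lemma}\label{lm:K}
The group $K$ is finite, $K/\langle\kappa\rangle\cong P$, and $K$ has a
presentation with two generators and two relations.
\end{lemma}

\begin{proof}
Work modulo $\kappa$ and put $b=y^3$, $z=y^{4f}$. Then
$\langle y\rangle=\langle b,z\rangle$, $z^3=1$, $y^f=zb^f$, and
$\langle a,b\rangle$ is a quotient of $L$. Hence $a$ and $b$ permute the elements
$z_i=z^{a^i}$, $i\in\F_p$, as $\alpha$ and $\beta$ permute the indices. As
$(b^fa)^2=1$, the last relation of $K$ reads $(z_0z_1)^2=1$. By (F2) and the
double transitivity of $L$, the $z_i$ generate a normal subgroup of order at most
$(p+2)!/2$. So $|K/\langle\kappa\rangle|\leq|P|$. On the other hand,
$a\mapsto(\alpha,\alpha)$, $b\mapsto(\beta,\beta)$, $z\mapsto(\zeta,1)$ defines
an epimorphism onto $P$. Thus $K/\langle\kappa\rangle\cong P$. Since the centre
of $K$ has finite index, $K'$ is finite, and hence so is $K$.

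Choose $s>0$ such that $s(\xi-1)\equiv1\pmod p$ and $s$ is divisible by all
primes, other than $p$, which divide $(p-4)|K|$. Since
$\xi^f\equiv-1\pmod p$, the number $D=(s+1)^f-s^f$ is prime to both $s$ and $p$,
and hence to $(p-4)|K|$. Consider
\begin{equation}\label{eq:Khat}
\widehat K=\langle a,y\mid (a^s)^{y^3}=a^{s+1},\ (y^fa)^4=a^p\rangle .
\end{equation}
By the second relation $y^f$ commutes with $a^p$. By the first, $y^{3f}$
conjugates $a^{ps^f}$ to $a^{p(s+1)^f}$. So $a^{pD}=1$. In particular, the order
of $a$ is prime to $s$, and $y^3$ normalizes $\langle a\rangle$. As $3\nmid f$,
the subgroup $V=\langle a^p\rangle$ is normal. Its order divides $D$, and
$\widehat K/V=K$.

The centralizer $H$ of $V$ contains $a$ and $y^f$, and $m=[H:V]$ divides $|K|$.
The transfer $H\to V$ is the homomorphism $h\mapsto h^m$. The element
$u=y^{fm}\in V$ commutes with $y^3$, so $u^s=u^{s+1}$ and $u=1$. Applying the
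transfer to the second relation we get $a^{(p-4)m}=1$. Therefore $|V|$ divides
both $D$ and $(p-4)|K|$. So $V=1$ and $\widehat K=K$.
\end{proof}

Consider the resulting epimorphism $K\to\mathrm{Sym}(X)$.

\begin{lemma}\label{lm:C}
For each transposition of $X$ there are a preimage $w\in yK'$ and a subgroup
$C\leq K$ containing $w$ such that, with $v=w^2$:
\begin{enumerate}[(i)]
\item $v$ is central in $C$, $C/\langle v\rangle\cong\mathrm{Sym}(X)$ under this
epimorphism, and $w$ generates $C/C'$;
\item some involution $\omega\in C$ maps to a product of two disjoint
transpositions;
\item $K$ is the product of $C$ and the normal closure of $v^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be the preimage of $\mathrm{Alt}(X)\times1\leq P$. Then
$A=A'\langle\kappa\rangle$. The group $C=A\langle y\rangle=A'\langle y\rangle$ is
the preimage of $P\cap(\mathrm{Sym}(X)\times\langle\beta\rangle)$. Since $y$ maps
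to an odd permutation, we can choose $w\in yA'$. Then $C=A'\langle w\rangle$, so
$w$ generates $C/C'$. The element $\omega=(y^fa)^2$ maps to
$(\zeta\zeta^{\alpha},1)$, which gives (ii).

The image of $v$ in $P$ generates $1\times\langle\beta^2\rangle$. Hence
$g\mapsto[v,g]$ is a homomorphism $C\to\langle\kappa\rangle$. It kills $A'$ and
$w$, so $v$ is central in $C$. The kernel of $C\to\mathrm{Sym}(X)$ is the central
subgroup $\langle v,\kappa\rangle$. The abelianization of $C/\langle v\rangle$ has
order $2$, so the image of this kernel lies in $(C/\langle v\rangle)'$. By (F1)
and (ii) this image is trivial, which proves (i).

Finally, $v^p$ has the same image in $P$ as $v$. As $\beta^2\neq1$, the normal
closure of this image contains $(1,\alpha)$, and (iii) follows.
\end{proof}

\begin{lemma}\label{lm:glue}
If $p+2\leq r\leq2p+1$, then $\Sym_r$ has a presentation with three generators
and four relations.
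\end{lemma}

\begin{proof}
Take $f=(p-1)/2$. Write $r=p+1+j$, where $1\leq j\leq p$, and put $N=2j-1$.
Rename $j$ points of $\F_p$ as $1,\dots,j$, and let $Y$ be the set of the
remaining points of $X$. Add new points $j+1,\dots,N$, making $r$ points in all.

Apply Lemma~\ref{lm:C} to $(\infty,\infty')$. Let $c\in C$ be a product of
$j-1$ $C$-conjugates of $w$ which maps to $(1,\dots,j)$. Let $g\in C$ map to a
permutation of order prime to $j$ which, together with $(\infty,\infty')$,
generates $\mathrm{Sym}(X\setminus\{j\})$. A suitable $p$-cycle will do if $j<p$,
and a suitable $(p+1)$-cycle if $j=p$. Since $N$ is prime to
$\binom j2(2j+1)$, there is an integer $e$ for which
$\Delta=eN+\binom j2(2j+1)$ is prime to the order of $v$. Put
\[
G=\langle K,t\mid (tg)^j=g^jv^e,\ (tcw)^N=w\rangle,\qquad x=tc .
\]
By Lemma~\ref{lm:K} it is enough to show that $G\cong\Sym_r$. There is an
epimorphism $G\to\Sym_r$ with $t\mapsto(j,\dots,N)$ and $x\mapsto(1,\dots,N)$.

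The second relation shows that $x$ commutes with $w$. Hence $v$ is central in the
subgroup $E=\langle C,t\rangle$ of $G$. Work in $E/\langle v\rangle$, which
contains $\mathrm{Sym}(X)$. Here $x^N=1$ and $t$ commutes with
$(\infty,\infty')$. By the first relation, $t$ commutes with $g^j$ and hence with
$g$, and $t^j=1$. So $t$ centralizes $\mathrm{Sym}(X\setminus\{j\})$.

Put $z_u=(u,\infty,\infty')$ for $u\in X\setminus\{\infty,\infty'\}$. Then $x$
centralizes $\mathrm{Sym}(Y)$, and $z_i^x=z_{i+1}$ for $1\leq i<j$. Extend the
notation by $z_i=z_1^{x^{i-1}}$, $i\in\Z/N$. Any two residues modulo $N$ can be
translated simultaneously into $\{1,\dots,j\}$. Therefore the $r-2$ elements
$z_u$ satisfy the relations (F2) and are inverted by $(\infty,\infty')$.
Together with this transposition they generate a subgroup $H$ of order at most
$r!$. It contains $\mathrm{Sym}(X)$ and is normalized by $x$. Modulo $H$ we have
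$x=t$ and $x^j=x^N=1$, so $x\in H$. Thus $E/\langle v\rangle\cong\Sym_r$.

In $E/E'$ we have $t^j=w^{2e}$ and $(tw^j)^N=w$, whence $w^{2\Delta}=1$. So
$v\in E'$. By (F1) and Lemma~\ref{lm:C}(ii), $v=1$ in $G$. Now
Lemma~\ref{lm:C}(iii) gives $G=E\cong\Sym_r$.
\end{proof}

\begin{lemma}\label{lm:12}
The group $\Sym_{12}$ has a presentation with three generators and four
relations.
\end{lemma}

\begin{proof}
Take $p=5$ and $f=10$, so that $|K/K'|=40$. Let $\Sym_{12}$ act on
$\F_{11}\cup\{\infty\}$, and rename the points of $X$ so that
$X=B\cup\{\infty\}$, where $B=\{0,1,3,4,5,9\}$. Apply Lemma~\ref{lm:C} to
$(0,\infty)$. The quotient of order $5$ of $K/K'$ gives an epimorphism
\[
K\to\mathrm{Sym}(X)\times\langle(2,8,10,7,6)\rangle
\]
sending $u=v^{-2}$ to $(2,8,10,7,6)$ and $w^5$ to $(0,\infty)$. It maps
$C/\langle v^5\rangle$ isomorphically onto this product. Choose $g,c\in uC'$
whose components in $\mathrm{Sym}(X)$ are $(1,4,5,9,3)$ and $(0,9,3,4,1)$
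respectively. Thus $g$ acts as $i\mapsto4i$. Put
\[
G=\langle K,x\mid x^{g^2}=xx^g,\ (xcw^5)^3=w^5\rangle .
\]
Sending $x$ to $i\mapsto i+1$ defines an epimorphism $G\to\Sym_{12}$, since then
$xc\mapsto(1,8,3)(2,4,5)(7,10,9)$.

By the second relation $xc$ commutes with $w^5$, so $v^5$ is central in
$E=\langle C,x\rangle$. Work in $E/\langle v^5\rangle$. Here $g^5=1$. The
Fibonacci group $\langle x_i\mid x_ix_{i+1}=x_{i+2},\ i\in\Z/5\rangle$ is cyclic
of order $11$, see \cite{Jo}. Hence $\langle x,g\rangle$ has order $55$, with
$x^{11}=1$ and $x^g=x^4$. Put $s_0=(0,\infty)$ and $s_i=s_0^{x^i}$ for
$i\in\F_{11}$. Then $s_i^g=s_{4i}$ and $s_1=s_0^{c^{-1}}=(1,\infty)$. So
$s_i=(i,\infty)$ for all $i\in B$.

The group $\langle x,g\rangle$ is transitive on two-element subsets of
$\F_{11}$. The sets $B$, $B-3$ and $B-4$ all contain $\{0,1\}$ and cover
$\F_{11}$. So this group can move any three points into $B$, and the $s_i$
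satisfy the relations (F3). They generate a normal subgroup $H$ of order at most
$12!$ containing $\mathrm{Sym}(X)$. The quotient by $H$ is an image of
$\langle x,g\rangle$ in which $c=g$ and $(xg)^3=1$. It is trivial, because $xg$
has order $5$ and its normal closure in $\langle x,g\rangle$ is the whole group.
Thus $E/\langle v^5\rangle\cong\Sym_{12}$.

In $E/E'$ we have $x=1$ and $c=w^{-4}$, so the second relation gives $v=1$ there.
The involution $\omega$ has trivial component of order $5$. Hence (F1) gives
$v^5=1$ in $G$, and $G=E\cong\Sym_{12}$ by Lemma~\ref{lm:C}(iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:groups}]
For a finite group, the excess of relations over generators is at least the
number of generators of the Schur multiplier, see \cite{Jo}. With (F1) this gives
the lower bound.

The cases $r\leq2$ are clear, and $\Sym_3=\langle a,b\mid a^2=1,\ aba=b^2\rangle$.
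For $r=4,5$ use (F4). For $r=6$ write $s_i=s^{a^i}$ and consider
\[
G=\langle a,s\mid a^6=(as)^5,\ [s_0,s_2]=1,\ s_0s_3s_0=s_3\rangle .
\]
Here $a^6$ is central and $a=s_4s_3s_2s_1s_0$. Conjugation by $a^3$ gives
$s_3s_0s_3=s_0$, so $s_0^2=s_3^2$. This element commutes with all $s_i$ and is
therefore central. By (F4), $G/\langle s_0^2\rangle\cong\Sym_6$. The pairs
$(s_0,s_2)$ and $(s_0,s_3)$ are conjugate in this quotient, so $[s_0,s_3]=1$ in
$G$. Hence $s_0^2=1$ and $G\cong\Sym_6$.

Lemma~\ref{lm:glue} with $p=5$ and $p=11$, together with Lemma~\ref{lm:12},
covers $7\leq r\leq23$. By a theorem of Breusch \cite{Bre}, for $x\geq7$ there
is a prime $p\equiv2\pmod3$ between $x$ and $2x$. For $r\geq24$ take
$x=(2r-3)/4$. Then $p+2\leq r\leq2p+1$, and Lemma~\ref{lm:glue} applies.
\end{proof}

\section{Main result}\label{sec:main}

We return to the notation of Section~\ref{sec:prelim}, with $\rho$ and $\delta$
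given by \eqref{eq:rho}, and fix $o\in\M$. From now on all presentations of $I_r$
are semigroup presentations.

\begin{theorem}\label{th:main}
Let $r=n-2k\geq0$, $k\geq1$, and put
\[
\nu=\frac{\rho(\rho+\delta-2)}{2}+1+\eta_r .
\]
\begin{enumerate}[(i)]
\item Every presentation of $I_r$, on any system of generators, has at least
$\rho$ generators and at least $\nu$ relations.
\item $I_r$ has a presentation with $\nu$ relations on the $\rho$ idempotent
generators $\sigma_a$, $a\in\M$.
\end{enumerate}
\end{theorem}

The proof occupies the rest of the section. The number $\nu$ will appear as the
sum of $\rho\delta-\rho+1+\eta_r$, for the relations of rank $r$, and
$\rho(\rho-\delta)/2$, which is the number of unordered broken pairs.

We begin with (i). Let $\langle X\mid R\rangle$ be a presentation of $I_r$ with
$R$ finite. Every generator occurs in a relation, since $I_r$ is finite, so $X$ is
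finite too. The rank and the brackets of a word or a relation are those of its
value. A word of rank $r$ has the same left brackets as each of its prefixes, and
the same right brackets as each of its suffixes. The complex in the next proof is
a variant of the Graham--Houghton complex of \cite{BMM}.

\begin{lemma}\label{lm:lower1}
$X$ contains at least $\rho$ letters of rank $r$, and $R$ contains at least
$\rho\delta-\rho+1+\eta_r$ relations of rank $r$.
\end{lemma}

\begin{proof}
Form a directed graph with vertices $a^-$ and $a^+$, $a\in\M$. For each letter
with value $[a,g,b]$, $g\in\Sym_r$, draw an arrow $a^-\to b^+$ labelled $g$. For
each connected pair $(b,a)$ draw an arrow $b^+\to a^-$ labelled $p_{ba}$. The
words with value $[a,g,b]$, $g\in\Sym_r$, correspond to the directed paths from
$a^-$ to $b^+$ whose labels have product $g$. In particular, the graph is
strongly connected, and the number $m$ of letters of rank $r$ is at least $\rho$.

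Attach a $2$-cell for each relation of rank $r$. Let $G$ be the fundamental group
of this complex at $o^-$. The labels define an epimorphism $\psi:G\to\Sym_r$. The
classes of directed closed paths form a submonoid $\Pi$ of $G$, which generates
$G$ by strong connectivity.

Take two directed closed paths with the same label, and append to both a fixed
directed path from $o^-$ to $o^+$. We obtain two words of rank $r$ with the same
value. A derivation of one from the other uses only relations of rank $r$, so the
two paths are homotopic. Hence $\psi$ is injective on $\Pi$. Then $\Pi$ is finite,
so it is a subgroup, and $G=\Pi\cong\Sym_r$.

Collapsing a spanning tree gives a presentation of $\Sym_r$ with
$m+\rho\delta-2\rho+1$ generators and one relation for each $2$-cell. Now apply
Proposition~\ref{pr:groups}.
\end{proof}

The invariant in the next proof is of the kind used in \cite[Section~4]{RY}.

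\begin{lemma}\label{lm:lower2}
$R$ contains at least $\rho(\rho-\delta)/2$ relations of rank less than $r$.
\end{lemma}

\begin{proof}
For a broken pair $(b,a)$ let $W_{ba}$ be the set of all words $uv$, where $u$ and
$v$ have rank $r$, $u$ has right brackets $b$, and $v$ has left brackets $a$. Such
a word has rank less than $r$, and $u$ is its longest prefix of rank $r$. So these
$\rho(\rho-\delta)$ non-empty sets are pairwise disjoint. It suffices to show that
each of them contains a side of a relation.

Suppose that $W_{ba}$ does not, and take $uv\in W_{ba}$. Every subword of $uv$
which meets both $u$ and $v$ belongs to $W_{ba}$. Hence relations can be applied
only inside $u$ or inside $v$. It follows that every word equivalent to $uv$ has a
prefix with the value of $u$, and so its first letter has the left brackets of
$u$. But $uv$ has more than $k$ left brackets. Choose $k$ of them, forming a
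matching $c$ different from that of $u$. If $u_1$ represents $\sigma_c$, then
$u_1uv$ is equivalent to $uv$ and its first letter has left brackets $c$. This is
a contradiction.
\end{proof}

We turn to (ii). Take letters $\tau_a$, $a\in\M$, with values $\sigma_a$. A word
$\tau_{a_0}\cdots\tau_{a_m}$ is \emph{connected} if all pairs $(a_{i-1},a_i)$ are
connected. The first step in the next proof makes generators invertible at no
cost in relations. For groups, results of this type are proved in \cite{CMR}.

\begin{proposition}\label{pr:top}
There is a set $R_0$ of $\rho\delta-\rho+1+\eta_r$ relations, valid in $I_r$,
modulo which any two connected words with the same value are equal.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the directed graph on $\M$ with an arrow $a\to b$, labelled
$p_{ab}$, for each connected pair $(a,b)$, loops included. Connected words are the
directed paths in $\Gamma$, a single letter being a path of length zero. A path
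from $a$ to $b$ with label $g$ has value $[a,g,b]$. Relations between paths with
common ends generate the same equivalence on connected words as on the path
category of $\Gamma$, so we work in this category. By Lemma~\ref{lm:count}(ii),
$\Gamma$ is connected and each $g\in\Sym_r$ labels a closed path at $o$.

For $a\in\M$ let $\ell$ be the loop at $a$, and let $u_1,\dots,u_m$ be all the
paths $a\to b\to a$ with $b\neq a$. These have trivial labels. Impose the relation
\begin{equation}\label{eq:palindrome}
u_1u_2\cdots u_m\,\ell\,u_m\cdots u_2u_1=1_a .
\end{equation}
If a product $uxu$ is invertible, then so are $u$ and $x$. Hence these $\rho$
relations make all $u_i$ and $\ell$ invertible, at every vertex. Each arrow then
has both a left and a right inverse, so the quotient category is a groupoid. In a
groupoid \eqref{eq:palindrome} merely eliminates $\ell$. We thus obtain the free
groupoid on the $\rho(\delta-1)$ arrows which are not loops.

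Its vertex group $F$ at $o$ is free of rank $s=\rho\delta-2\rho+1$, and the labels
define an epimorphism $\psi:F\to\Sym_r$. In the basis given by a spanning tree,
the $\rho-1$ arrows opposite to the tree arrows give elements of $\ker\psi$. Take
a presentation of $\Sym_r$ from Proposition~\ref{pr:groups}, with $t$ generators
and $t+\eta_r$ relations. Then $t\leq\rho-1$, since $\rho\geq6$ for $r\geq2$.

Choose $t$ basis elements lying in $\ker\psi$. Multiplying them by words in the
other basis elements, we make them map to the $t$ given generators. Multiplying
the other $s-t$ basis elements by words in these $t$, we move them into
$\ker\psi$. Hence $\ker\psi$ is the normal closure of $(s-t)+(t+\eta_r)$ elements.
Each of them is represented by a directed closed path $w$, and we impose $w=1_o$.
Now paths with the same ends and the same label are equal, and we have used
$\rho+s+\eta_r$ relations.
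\end{proof}

Let $T$ be any semigroup defined on the letters $\tau_a$ by $R_0$ and some further
relations valid in $I_r$, and let $\varphi:T\to I_r$ be the natural homomorphism.
We introduce coordinates in $T$. For $g\in\Sym_r$ let $(a,g,b)$ be the element of
$T$ represented by the connected words with value $[a,g,b]$. Identify $g$ with the
unit $(o,g,o)$ of the monoid $M=\tau_oT\tau_o$. For $x\in M$ put
\[
(a,x,b)=(a,1,o)\,x\,(o,1,b),\qquad q_{ab}=(o,1,a)(b,1,o)\in M .
\]
Then $\tau_a=(a,1,a)$, $q_{ab}=p_{ab}$ for connected $(a,b)$, and
\[
(a,x,b)(c,y,d)=(a,xq_{bc}y,d).
\]
So every element of $T$ has the form $(a,x,b)$, and $M$ is generated by $\Sym_r$
and the $q_{ab}$. We have $\varphi(a,x,b)=[a,\bar x,b]$, where $x\mapsto\bar x$ is
a homomorphism $M\to\B_r$ which fixes $\Sym_r$ pointwise and sends $q_{ab}$ to
$p_{ab}$. Multiplying by $(o,1,c)$ and $(d,1,o)$ we see that, for all $c,d\in\M$,
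\begin{equation}\label{eq:test}
(a,x,b)=(a',x',b')\quad\Longrightarrow\quad
q_{ca}\,x\,q_{bd}=q_{ca'}\,x'\,q_{b'd}.
\end{equation}
We refer to this as \emph{testing} the equality with $(c,d)$. In particular,
$x\mapsto(a,x,b)$ is injective. For $g,h\in\Sym_r$ the element
$(c,gq_{ab}h,d)=(c,g,a)(b,h,d)$ is a product of two connected words. All remaining
relations will have both sides of this form.

If $r\leq1$, all words are connected and $R_0$ already defines $I_r$. So let
$r\geq2$. Enumerate the unordered adjacent pairs as $\{a_i,b_i\}$, with $i$
running over a finite cyclic group. Choose a bridge $c_i$ for each, and put
$h_i=p_{a_ic_i}p_{c_ib_i}\in\Sym_r$. From
\[
\sigma_{a_i}\sigma_{b_i}\sigma_{c_i}\sigma_{a_i}=\sigma_{a_i}\sigma_{b_i}
=\sigma_{a_i}\sigma_{c_i}\sigma_{b_i}\sigma_{a_i}
\]
we see that $p_{a_ib_i}h_i^{-1}=h_ip_{b_ia_i}$ is an atom of $\B_r$. So we can
choose $g_i\in\Sym_r$ such that the elements
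\[
x_i=g_iq_{a_ib_i}h_i^{-1}g_i^{-1},\qquad x_i'=g_ih_iq_{b_ia_i}g_i^{-1}
\]
all map to the same atom $\sigma_{12}\in\B_r$. Let $R_1$ consist of the relations
\begin{equation}\label{eq:R1}
(a_i,\;g_i^{-1}x_{i+1}g_ih_i,\;b_i)=(b_i,\;h_i^{-1}g_i^{-1}x_{i+1}'g_i,\;a_i).
\end{equation}
In $I_r$ this relation says that
$\sigma_{a_i}\sigma_{b_i}=\sigma_{b_i}\sigma_{a_i}$, so it is valid. The shift of
the index is what links the different adjacent pairs.

\begin{lemma}\label{lm:shift}
If $R_1$ holds in $T$, then
\begin{enumerate}[(A)]
\item $\tau_a\tau_b=\tau_b\tau_a$ for all adjacent $(a,b)$;
\item the $q_{ab}$ with $(a,b)$ adjacent all lie in one double coset of $\Sym_r$
in $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write \eqref{eq:R1} as $(a_i,u,b_i)=(b_i,v,a_i)$. Testing with $(c_i,c_i)$,
$(a_i,c_i)$ and $(c_i,b_i)$ gives, respectively,
\[
u=h_ivh_i,\qquad u=q_{a_ib_i}vh_i,\qquad u=h_ivq_{a_ib_i}.
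\]
The first equality says that $x_{i+1}=x_{i+1}'$. The other two then say that
$x_{i+1}=x_ix_{i+1}=x_{i+1}x_i$. In any semigroup the relation $y=xy=yx$ between
$y$ and $x$ is transitive and antisymmetric. As the indices form a cycle, all
$x_i$ and $x_i'$ coincide. This gives (B). It also shows that $u=q_{a_ib_i}$ and
$v=q_{b_ia_i}$, so \eqref{eq:R1} becomes (A).
\end{proof}

\begin{lemma}\label{lm:local}
Assume \textup{(A)} and \textup{(B)}. Let $M_0$ be the submonoid of $M$ generated
by $\Sym_r$ and the $q_{ab}$ with $(a,b)$ adjacent. Then $x\mapsto\bar x$ is an
isomorphism $M_0\to\B_r$.
\end{lemma}

\begin{proof}
Fix a matching $f$ with $k-1$ edges. For $f$-free points $i,j$ write $\tau_{ij}$
for $\tau_{f\cup\{\{i,j\}\}}$. The values of these letters multiply like the atoms
of $\B_{r+2}$. They satisfy \eqref{MM1} by Proposition~\ref{pr:top} and
\eqref{MM3} by (A). We show that they also satisfy \eqref{MM2}.

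Fix distinct $f$-free points $i,j,u,v$. Let $\tau_a=\tau_{ij}$ and
$\tau_b=\tau_{uv}$, and let $c$ be a bridge for $(a,b)$. Put
$\theta=q_{ab}p_{bc}p_{ca}$, so that
\[
(a,\theta,a)=\tau_a\tau_b\tau_c\tau_a=\tau_b\tau_a\tau_c\tau_a=\tau_a\tau_b .
\]
Identify $\mathbf r$ with the set of $a$-free points. Then $\bar\theta$ is the
atom $\sigma_{uv}$. For a transposition $g=(s,t)$, comparing values gives
$(a,g,a)=\tau_{ij}\tau_{is}\tau_{it}\tau_{ij}$. If $s,t\notin\{u,v\}$, each of
these letters commutes with $\tau_{uv}$, and therefore $g\theta=\theta g$. If
$g=(u,v)$, then by \eqref{MM1} and \eqref{MM3}
\[
(a,\theta g,a)=\tau_{ij}\tau_{uv}\tau_{iu}\tau_{iv}\tau_{ij}
=\tau_{ij}\tau_{uv}\tau_{iv}\tau_{ij}
=\tau_{uv}\tau_{ij}\tau_{iv}\tau_{ij}=(a,\theta,a).
\]
So $\theta g=\theta$, and symmetrically $g\theta=\theta$.

Now let $g\bar\theta h=\bar\theta$ with $g,h\in\Sym_r$. Then $g$ and $h$ preserve
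$\{u,v\}$ and are mutually inverse on its complement, so $g\theta h=\theta$ by the
above. Thus $x\mapsto\bar x$ is injective on $\Sym_r\theta\Sym_r$. The two sides
of \eqref{MM2} have the same first letter, the same last letter and the same
value. By (B) their middle coordinates lie in $\Sym_r\theta\Sym_r$. Hence they are
equal.

By Theorem~\ref{th:MM}, $\varphi$ is injective on the subsemigroup generated by
all $\tau_{ij}$. This subsemigroup contains $(a,\theta,a)$ and all $(a,g,a)$,
$g\in\Sym_r$. By (B) it therefore contains $(a,x,a)$ for all $x\in M_0$. So
$x\mapsto\bar x$ is injective on $M_0$. It is surjective because $\Sym_r$ and one
atom generate $\B_r$.
\end{proof}

Under the assumptions (A) and (B) we identify $M_0$ with $\B_r$. Then
$q_{ab}=p_{ab}$ whenever $q_{ab}\in M_0$, in particular for adjacent pairs.

\begin{lemma}\label{lm:coordinates}
Assume \textup{(A)} and \textup{(B)}. If $x,x'\in\B_r$ and
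$[a,x,b]=[a',x',b']$, then $(a,x,b)=(a',x',b')$. In particular, if $M=M_0$, then
$\varphi$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $\pi$ be the common value. Both $a$ and $a'$ consist of $k$ left brackets of
$\pi$, so we can pass from one to the other by exchanging one bracket at a time.
The same holds for $b$ and $b'$. By symmetry we may thus assume that $b=b'$ and
that $(a,a')$ is adjacent. From $\sigma_a\pi=\sigma_{a'}\pi=\pi$ we get
$x'=p_{a'a}x$ and $x=p_{aa'}x'$. Hence
\[
(a,x,b)=\tau_a\tau_{a'}(a,x,b)=\tau_{a'}\tau_a(a,x,b)=(a',x',b).\qedhere
\]
\end{proof}

It remains to deal with the broken pairs which are not adjacent. Take each such
unordered pair once, as $(a,b)$. The multigraph of $a$ and $b$ contains odd paths
of both kinds. Let $e$ be the set of ends of a path which begins and ends with
edges of $a$, and let $e'\in b$ be an edge on an odd path of the other kind. Put
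$b'=(b\setminus\{e'\})\cup\{e\}$. Then $(b,b')$ is adjacent, and $b'$ consists of
right brackets of $\sigma_a\sigma_b$. Replacing $b$ by $b'$ closes the first path
into a cycle and cuts the second into two even paths, so
\begin{equation}\label{eq:rank}
\operatorname{rank}p_{ab'}=\operatorname{rank}p_{ab}+2 .
\end{equation}
We have $\sigma_a\sigma_b=[a,y,b']$, where $y$ has the same rank as $p_{ab}$ and
$p_{ba}$. So $y=gp_{ba}h$ for some $g,h\in\Sym_r$. Let $R_2$ consist of the valid
relations
\begin{equation}\label{eq:R2}
(a,q_{ab},b)=(a,gq_{ba}h,b').
\end{equation}

\begin{lemma}\label{lm:deep}
If $R_1$ and $R_2$ hold in $T$, then $M=M_0$.
\end{lemma}

\begin{proof}
We show that $q_{ab},q_{ba}\in M_0$ by downward induction on the common rank of
$p_{ab}$ and $p_{ba}$. This is known for connected and for adjacent pairs, so let
$(a,b)$ be as in \eqref{eq:R2}. Testing \eqref{eq:R2} with $(a,b)$ and with
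$(a,b')$ gives
\[
q_{ab}=gq_{ba}h\,p_{b'b},\qquad q_{ab}\,p_{bb'}=gq_{ba}h .
\]
Hence $q_{ab}=q_{ab}p_{bb'}p_{b'b}$. By (A) we have
$(b,p_{bb'},b')=(b',p_{b'b},b)$, and testing this with $(a,b)$ gives
$q_{ab}p_{bb'}p_{b'b}=q_{ab'}p_{b'b}$. So $q_{ab}=q_{ab'}p_{b'b}$, which lies in
$M_0$ by \eqref{eq:rank} and the inductive assumption. Then also
$q_{ba}=g^{-1}q_{ab}p_{bb'}h^{-1}\in M_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Statement (i) follows by adding the bounds of Lemmas~\ref{lm:lower1}
and~\ref{lm:lower2}. For (ii) take $R_0\cup R_1\cup R_2$, where $R_1$ and $R_2$ are
empty if $r\leq1$. By Proposition~\ref{pr:top} and
Lemmas~\ref{lm:shift}--\ref{lm:deep} these relations define $I_r$. The set
$R_1\cup R_2$ contains one relation for each unordered broken pair. So the total
number of relations is
\[
(\rho\delta-\rho+1+\eta_r)+\frac{\rho(\rho-\delta)}{2}=\nu .\qedhere
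\]
\end{proof}

\section{Applications to the singular part}\label{sec:application}

For $k=1$ we have $\rho=\binom n2$ and $\delta=2n-3$, and Theorem~\ref{th:main}
becomes the following.

\begin{corollary}\label{cor:singular}
The smallest number of defining relations for $\B_n\setminus\Sym_n$ is
$3\binom n4+6\binom n3+1$ for $2\leq n\leq5$, and $3\binom n4+6\binom n3+2$ for
$n\geq6$. It is attained on the system of all atoms.
\end{corollary}

Asymptotically this is one thirteenth of the number of relations in
Theorem~\ref{th:MM}. For $n\geq5$ the relations $R_1$ can moreover be replaced by
plain commutation relations.

\begin{proposition}\label{pr:redundant}
Let $n\geq5$. Then $R_0$ together with the $3\binom n4$ relations \eqref{MM3} is a
presentation of $\B_n\setminus\Sym_n$ with the smallest possible number of
relations. Furthermore, the $24\binom n4$ relations \eqref{MM2} follow from
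\eqref{MM1} and \eqref{MM3}.
\end{proposition}

\begin{proof}
Let $T$ be defined by $R_0$ and \eqref{MM3}, so that (A) holds. We identify $\M$
with the set of two-element subsets of $\bn$. All broken pairs are adjacent, so
$M=M_0$, and by Lemma~\ref{lm:coordinates} we only have to check (B).

Let $a$ and $b$ be disjoint, with a bridge $c$. Testing
$\tau_a\tau_b=\tau_b\tau_a$ with $(c,c)$ gives $q_{ba}\in\Sym_rq_{ab}\Sym_r$. Next,
let $a'$ meet $a$ and be disjoint from $b$, and let $c'$ be a bridge for $(a',b)$.
Moving $\tau_b$ to the left and using Proposition~\ref{pr:top}, we get
\[
\tau_a\tau_b\tau_c\tau_a=\tau_b\tau_a
=\tau_a\tau_{a'}\tau_b\tau_{c'}\tau_{a'}\tau_a .
\]
Comparing the middle coordinates of the two outer words gives
$q_{a'b}\in\Sym_rq_{ab}\Sym_r$. So the double coset of $q_{ab}$ does not change if
we interchange $a$ and $b$, or replace a point of $a$ by a point outside $a\cup b$.
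For $n\geq5$ these moves connect all ordered pairs of disjoint two-element sets.
This proves (B) and the first claim.

The relations \eqref{MM2} and \eqref{MM3} have rank $n-4$, so they cannot be applied
to a connected word. By Theorem~\ref{th:MM}, the relations $R_0$ therefore follow
from \eqref{MM1}. Hence the second claim follows from the first.
\end{proof}

\end{document}
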